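\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ut}{\mathbf{U}_T(\mathfrak{sl}(1|1))}
\newcommand{\ut}{\mathbf{U}_T}
\newcommand{\ot}{\otimes}
\newcommand{\lt}{\otimes^{\mathbf{L}}_H}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\g}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lan}{\langle}
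\newcommand{\ran}{\rangle}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Tian's categorification through a ten-dimensional algebra]{Tian's categorification of $\Ut$ through a ten-dimensional algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian lifted the multiplication and comultiplication of the Hopf superalgebra $\Ut$, and its action on $V_1^{\ot n}$, to exact functors between triangulated categories. We give a short, self-contained proof of these theorems for the same categories. The cohomology of Tian's DG algebra $R_n$ and the bimodules for $E$ and $F$ are subspaces of the $n$th tensor power of one algebra of dimension ten. The action is obtained by splicing eight small exact sequences. The same sequences show that $E^2=F^2=0$ and the commutator relation hold for the functors.
\end{abstract}
\maketitle

\section{Introduction}

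\subsection{Background}
The Alexander polynomial is a quantum invariant attached to $\mathfrak{sl}(1|1)$ \cite{KS}, so one expects knot Floer homology to come from a categorification of this quantum supergroup. With that aim, Tian \cite{Ti} categorified the multiplication, the comultiplication and the tensor product representations of an integral form $\Ut$. Most of the work in \cite{Ti} concerns the representations. It involves a DG algebra $R_n$, a second DG algebra $A\boxtimes R_n$ carrying higher homotopies, a formality theorem for each, and a bimodule whose right action is prescribed and checked generator by generator.

Other categorifications of representations of quantum $\mathfrak{gl}(1|1)$ are due to Sartori \cite{Sa}, Ellis--Petkova--V\'ertesi \cite{EPV} and Oblomkov--Rozansky \cite{OR}. In particular, \cite{EPV} lifts the defining relations to bimodules over the algebras of tangle Floer homology. Manion--Rouquier \cite{MR} and Shende--Zhou \cite{SZ} construct actions of the positive half, with tensor products, for general surfaces. We know of no second proof of Tian's theorems.

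\subsection{Main results}
The ring $\ut=\Ut$ is generated over $\Z[T^{\pm1}]$ by odd elements $E,F$, subject to
\[
E^2=F^2=0,\qquad EF+FE=I-T,
\]
where $I$ is the unit and $T$ is central. It is a Clifford algebra, with basis $\cB=\{I,E,F,EF\}$. Its comultiplication is the map of superalgebras with
\[
\Delta(E)=E\ot I+I\ot E,\qquad \Delta(F)=F\ot T+I\ot F,\qquad \Delta(T)=T\ot T.
\]
The module $V_1$ is free over $\Z[t^{\pm1}]$ on an even vector $|0\ran$ and an odd vector $|1\ran$. On it, $T=t$, $F|0\ran=|1\ran$, $E|1\ran=(1-t)|0\ran$ and $E|0\ran=F|1\ran=0$.

The algebras $A$, $B$, $R_n$, the categories $HP(-)$ and their generators $P(-)$ below are those of \cite{Ti}. We recall their definitions when we need them.

\begin{thm}[The multiplication]\label{thm-m}
We have $K_0(HP(A))\cong\ut$, and the multiplication is induced by an exact bifunctor
\[
\cM\colon HP(A)\times HP(A)\ra HP(A).
\]
The object $P(I)$ is a unit for $\cM$, and $\cM(P(\g),P(\g'))$ is isomorphic to Tian's module $N(\g,\g')$.
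\end{thm}

\begin{thm}[The comultiplication]\label{thm-c}
We have $K_0(HP(B))\cong\ut\ot_\Z\ut$, and $\Delta$ is induced by an exact functor $\delta\colon HP(A)\ra HP(B)$.
\end{thm}

\begin{thm}[The module $V_1^{\ot n}$]\label{thm-v}
For every $n>0$ we have $K_0(HP(H(R_n)))\cong V_1^{\ot n}$, and the action of $\ut$ is induced by an exact bifunctor
\[
\cM_n\colon HP(A)\times HP(H(R_n))\ra HP(H(R_n)).
\]
Write $\cE$ and $\cF$ for the functors by which $P(E)$ and $P(F)$ act. Up to isomorphism:
\begin{enumerate}
\item $\cE$ and $\cF$ send $P(x)$ to Tian's complexes $C(E,x)$ and $C(F,x)$;
\item $P(I)$ acts as the identity, and $P(EF)$ acts as $\cE\cF$;
\item $\cM(P(F),P(E))$ acts as $\cF\cE$, and $\cE^2=\cF^2=0$.
\end{enumerate}
\end{thm}

The first sentences of these statements are Theorems 1.1--1.3 of \cite{Ti}. Taken alone, they could be satisfied by degenerate functors which kill every arrow of the underlying quivers. This is why we record the further properties. Property (3) consists of three cases of the associativity question raised at the end of \cite{Ti}. We do not settle that question in general, and we compare our bifunctors with Tian's only as stated above. No result of \cite{Ti} is used in the proofs.

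\subsection{Motivation from contact topology}
The category $HP(A)$ models the contact category of an annulus. There, Tian explains the commutator relation by two bypass triangles with a common vertex $K^{-1}$, one containing $I$ and $EF$, the other $I$ and $FE$ \cite[Section 1.3]{Ti}. We take the common vertex as a generator in place of $EF$. It has two morphisms to shifts of $I$, and these satisfy no relation. So it is enough to construct two morphisms in a derived category of bimodules, and no homotopies have to be written down. Such pairs of bimodule maps also occur in Seidel's noncommutative pencils \cite{Se}.

\subsection{The algebraic method}
We cut the diagrams spanning $R_n$ into $n$ columns, one for each tensor factor. This places $H(R_n)$ inside $\La^{\ot n}$, for an algebra $\La$ of dimension ten. Allowing a strand to cross the right edge, the left edge or both gives bimodules $\sE,\sF,\sK$. Both actions are multiplication in $\La^{\ot n}$, so there are no bimodule axioms to check. Tian's complexes reappear as resolutions of $\sE$ and $\sF$, and we never need to lift the right action to them.

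Several ingredients have precedents for the strands algebras of bordered Floer homology. Their homology was computed by Lipshitz--Ozsv\'ath--Thurston \cite{LOT} and decomposed into local tensor factors by Mathews \cite{Ma1,Ma2}. Bimodules with one strand running off an end appear in \cite{MR}. What we add is the use of $\sK$, the splicing argument of Proposition \ref{exact}, and the computation of two cones in Proposition \ref{cones}.

\medskip
\noindent{\em The organization of the paper.}
\begin{itemize}
\item Section 2 describes functors out of $HP(A)$ and proves Theorem \ref{thm-m}.
\item Section 3 proves Theorem \ref{thm-c}. Here Tian's argument is already short, and we follow it.
\item Section 4 records the action on $V_1^{\ot n}$.
\item Section 5 computes $H(R_n)$.
\item Sections 6 and 7 study $\sE,\sF,\sK$ and prove Theorem \ref{thm-v}.
\end{itemize}

\section{The category $HP(A)$ and the multiplication on $\ut$}

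\subsection{Conventions}
Algebras are over $\F$, paths are read from left to right, and $\lan\cdots\ran$ denotes a linear span. Degrees are pairs (cohomological degree, $t$-degree). The shift $\{j\}[i]$ lowers degrees by $(i,j)$. An arrow labelled by an algebra element means right multiplication by it.

Let $R$ be a $t$-graded DG algebra with orthogonal idempotents $e_x$ summing to $1$. Then $HP(R)$ is the homotopy category of the left DG modules obtained from the $P(x)=Re_x$ by shifts and cones. These modules are homotopically projective. Hence tensoring with them preserves quasi-isomorphisms, and $HP(R)$ embeds fully faithfully in the derived category of $R$ \cite[Section 10]{BL}, \cite{Ke}. We identify $HP(R)$ with its essential image. If $R$ has zero differential, we regard a complex of graded modules as a DG module by adding the position in the complex to the cohomological degree.

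\begin{lemma}\label{K0}
Suppose that $R$ has zero differential and $R=\bigoplus_x\F e_x\oplus J$ for a homogeneous ideal $J$. Then the $[P(x)]$ form a basis of $K_0(HP(R))$ over $\Z[t^{\pm1}]$, where $t$ acts by $\{1\}$. The same holds with two $t$-gradings.
\end{lemma}
\begin{proof}
These classes generate. The graded Euler characteristics of $e_x(R/J)\ot_R-$ are dual to them.
\end{proof}

\subsection{Functors out of $HP(A)$}
\begin{defn}
The algebra $A$ has vertices $\cB$, arrows $u\colon I\ra EF$ and $v\colon EF\ra I$ of degrees $(0,0)$ and $(1,1)$, the single relation $uv=0$, and zero differential.
\end{defn}

Lemma \ref{K0} identifies $K_0(HP(A))$ with $\ut$ by $[P(\g)\{j\}]=T^j\g$. The element $FE=I-EF-T$ is the class of the complex
\[
N=\bigl(P(I)\xra{u}P(EF)\xra{v}P(I)\{1\}[1]\bigr)\qquad\text{in positions }0,1,2.
\]

Let $\mathcal{D}$ be a derived category of DG modules or bimodules. Let $\sT$ be a grading shift, which may vary from one block of the algebra to another.

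\begin{lemma}\label{univ}
\leavevmode
\begin{enumerate}
\item Let $X_\g$, $\g\in\cB$, be objects of $\mathcal{D}$, and let $X_I\xra{\bar u}X_{EF}\xra{\bar v}\sT X_I[1]$ be chain maps whose composite is zero. There is an exact functor $\Phi\colon HP(A)\ra\mathcal{D}$ sending $P(\g)\{j\}$ to $\sT^jX_\g$ and $u,v$ to $\bar u,\bar v$.
\item Let $X_I,X_E,X_F,Y$ be objects of $\mathcal{D}$, and let $\psi\colon Y\ra X_I$ and $\psi'\colon Y\ra\sT X_I$ be any morphisms in $\mathcal{D}$. There is a functor $\Phi$ as in {\rm(1)} with $X_{EF}\cong\Cone(\psi)$ and $\Phi(N)\cong\Cone(\psi')[-1]$.
\item Suppose that the $X_\g$ are $R$-bimodules and that every $X_\g e_x$ lies in $HP(R)$. Then $(M,M')\mapsto\Phi(M)\ot_RM'$ is an exact bifunctor $HP(A)\times HP(R)\ra HP(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An iterated cone of shifts of the $P(\g)$ is a finite direct sum of such shifts, and its differential is a matrix over $A$. Morphisms are also such matrices. Make the stated substitutions and add the internal differentials of the $X_\g$. Since $uv=0$ is the only relation, this defines a DG functor. It commutes with cones.

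(2) Replace $Y$ by a homotopically projective resolution, so that $\psi,\psi'$ are chain maps. Put $X_{EF}=\Cone(\psi)=X_I\oplus Y[1]$. Let $\bar u$ be the inclusion, and let $\bar v$ be the projection to $Y[1]$ followed by $\psi'[1]$. Their composite is zero. The quotient of $\Phi(N)$ by its contractible submodule $X_I\ra\bar u(X_I)$ is $\Cone(\psi')[-1]$.

(3) The bifunctor to the derived category of $R$ is exact in each variable, and it takes pairs of generators into $HP(R)$.
\end{proof}

\subsection{The categorification of the multiplication}
Write $e=e_{EF}$. The blocks of $A$ are $A_{-1}=\lan e_E\ran$, $A_0=\lan e_I,e,u,v,vu\ran$ and $A_1=\lan e_F\ran$. Let $S$ denote the one-dimensional left or right module at the vertex $I$. From $P(I)=\lan e_I,v\ran$ and $P(EF)=\lan e,u,vu\ran$ we see that $N$ is quasi-isomorphic to $S\{1\}[-1]$.

\begin{proof}[Proof of Theorem \ref{thm-m}]
For an $A$-bimodule $X$ put $\sT X=\bigoplus_iXA_i\{1\}[2i]$. Take $X_I=A$ and, with tensor products over $\F$,
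\begin{align*}
X_E&=(A_{-1}\ot S)\oplus(Ae\ot A_1),\\
X_F&=(A_1\ot eA)\{1\}[1]\oplus(S\ot A_{-1})\{1\}[-1],\\
X_{EF}&=(Ae\ot eA)\{1\}[1]\oplus A_{-1}\oplus A_{-1}\{1\}[-1].
\end{align*}
The element $c=u\ot v+e\ot vu+vu\ot e$ of $Ae\ot eA$ commutes with the idempotents, and $uc=u\ot vu=cu$ and $vc=vu\ot v=cv$. Over $A_0$, let $\bar u(z)=zc$ and let $\bar v$ be multiplication. Then $\bar v(c)=uv+2vu=0$. Over $A_{-1}$, let $\bar u$ include the second summand of $X_{EF}$ and let $\bar v$ project onto the third. Over $A_1$ both maps are zero.

Since $eAe_I=\lan v\ran$ and $eAe=\lan vu,e\ran$, the left modules $X_\g e_{\g'}$ are as follows, up to quasi-isomorphism.
\[
\begin{array}{c|cccc}
\g\backslash\g'&I&E&F&EF\\ \hline
I&P(I)&P(E)&P(F)&P(EF)\\
E&P(E)&0&P(EF)&0\\
F&P(F)&N&0&P(F)\oplus P(F)\{1\}[1]\\
EF&P(EF)&P(E)\oplus P(E)\{1\}[-1]&0&P(EF)\oplus P(EF)\{1\}[1]
\end{array}
\]
These are the modules $N(\g,\g')$ of \cite[Section 2.4]{Ti}, and their classes are the products $\g\g'$. The shift $\sT$ multiplies classes by $T$. So Lemma \ref{univ}(1),(3) gives $\cM$. Finally, $P(I)$ is a left unit because $X_I=A$. It is a right unit because $\bar u,\bar v$ restrict to $u,v$ on the first column.
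\end{proof}

\section{The category $HP(B)$ and the comultiplication on $\ut$}

\begin{defn}
Grade $A\ot A$ by the total cohomological degree and the two $t$-degrees. The algebra $B$ is obtained from it by adjoining four arrows
\[
\begin{array}{ll}
\alpha\colon E\ot I\ra I\ot E\ \text{ of degree }(1;0,0),&\quad \beta\colon I\ot F\ra F\ot I\ \text{ of degree }(1;0,1),\\
\gamma\colon E\ot F\ra I\ot EF\ \text{ of degree }(1;0,0),&\quad \varepsilon\colon EF\ot I\ra F\ot E\ \text{ of degree }(0;0,0),
\end{array}
\]
with zero differential and the relations
\[
(1\ot v)\alpha=\alpha(u\ot1)=(v\ot1)\beta=\beta(1\ot u)=\gamma(u\ot1)=(1\ot v)\varepsilon=0.
\]
\end{defn}

Lemma \ref{K0} identifies $K_0(HP(B))$ with $\ut\ot_\Z\ut$ by $[P(\g\ot\g')\{i,j\}]=T^i\g\ot T^j\g'$.

\begin{proof}[Proof of Theorem \ref{thm-c}]
We use the modules of \cite[Section 3.2]{Ti}. Put $\sT=\{1,1\}$ and $X_I=P(I\ot I)$. Each of the other three is the direct sum of the terms shown, with no further shift, and the arrows give its differential:
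\begin{align*}
X_E&:\ P(E\ot I)\xra{\alpha}P(I\ot E),\\
X_F&:\ P(I\ot F)\xra{\beta}P(F\ot I)\{0,1\},\\
X_{EF}&:\ P(E\ot F)\xra{\gamma}P(I\ot EF)\xra{u\ot v}P(EF\ot I)\{0,1\}\xra{\varepsilon}P(F\ot E)\{0,1\}[-1].
\end{align*}
The last two relations of $B$ give $d^2=0$. Let $\bar u$ be $1\ot u$, with values in the second term of $X_{EF}$. Let $\bar v$ be $v\ot1$ on the third term and zero on the others. These are chain maps, since $(1\ot u)(u\ot v)=0=(u\ot v)(v\ot1)$, and their composite is zero. Lemma \ref{univ}(1) gives $\delta$. The classes of the four modules are $\Delta(I)$, $\Delta(E)$, $\Delta(F)$ and
\[
E\ot F+I\ot EF+EF\ot T-F\ot ET=\Delta(EF),
\]
and $\sT$ multiplies classes by $\Delta(T)$.
\end{proof}

\section{The action of $\ut$ in the tensor basis}

Fix $n$, and call $1,\dots,n$ the {\em sites}. We index the tensor basis of $V_1^{\ot n}$ by the set $x$ of sites which carry $|1\ran$. Throughout, $x=\{x_1<\dots<x_k\}$, and its complement is $\{\bar x_1<\dots<\bar x_{n-k}\}$. The iterated comultiplication puts $E$ or $F$ at one site and, in the case of $F$, puts $T$ at all later sites. The sign rule therefore gives $Tx=t^nx$ and
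\begin{equation}\label{linear}
Ex=(1-t)\sum_{l=1}^k(-1)^{l-1}(x\setminus x_l),\qquad
Fx=\sum_{l=1}^{n-k}(-1)^{\bar x_l-l}\,t^{n-\bar x_l}(x\cup\bar x_l).
\end{equation}

\section{The DG algebra $R_n$ through a quiver with two vertices}

\subsection{The algebras $R_n$, $\tL$ and $\La$}
We state the definition in \cite[Section 5.3]{Ti} with the generators indexed by sites.

\begin{defn}
The vertices of $R_n$ are the sets of sites. The arrows starting at $x$ are:
\begin{itemize}
\item a loop $\rho_s$ for each $s\in x$, with {\em support} $\{s\}$;
\item an arrow $r_{pq}\colon x\ra(x\setminus q)\cup p$ for each $p<q$ with $p\notin x$ and $q\in x$, with support $[p,q]$.
\end{itemize}
A site $s$ with $p<s<q$ is a {\em crossing} of $r_{pq}$ if $s\in x$, and a {\em marking} otherwise. The relations say that arrows with disjoint supports commute, that $\rho_s^2=0$, and that $\rho_sr_{pq}=r_{pq}\rho_s$ at each crossing $s$. The differential is given by $d\rho_s=0$ and
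\[
dr_{pq}=\sum_{\text{markings }s}r_{sq}r_{ps}+\sum_{\text{crossings }s}(\rho_sr_{ps}r_{sq}+r_{ps}r_{sq}\rho_s).
\]
The degrees are $\deg\rho_s=(-1,-1)$ and $\deg r_{pq}=(1-\#\text{crossings},\,1+\#\text{markings})$.
\end{defn}

The next algebra records what happens at one site. The {\em legs} of an arrow are the pieces of strand which it sends towards the neighbouring sites.

\begin{defn}
The DG algebra $\tL$ has vertices $0,1$ and five arrows:
\[
\begin{array}{c|ccccc}
&a\colon0\ra1&b\colon1\ra0&\rho\colon1\ra1&\mu\colon0\ra0&\chi\colon1\ra1\\ \hline
\text{left legs, right legs}&0,1&1,0&0,0&1,1&1,1\\
\text{degree}&(0,0)&(1,1)&(-1,-1)&(0,1)&(-1,0)\\
\text{differential}&0&0&0&ab&\rho ba+ba\rho
\end{array}
\]
Its relations are $\rho^2=0$ and $\rho\chi=\chi\rho$. Its quotient $\La$ by $\mu,\chi,d\mu,d\chi$ has arrows $a,b,\rho$ and relations
\[
\rho^2=0,\qquad ab=0,\qquad \rho ba=ba\rho.
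\]
\end{defn}

For $Z=\tL$ or $\La$, let $Z^{ij}$ be the span of the paths with $i$ left legs and $j$ right legs. In $\La$ we have $a\rho ba=aba\rho=0$ and $ba\rho b=\rho bab=0$. Hence its nonzero pieces, with their bases, are
\begin{equation}\label{basis}
\La^{00}=\lan e_0,e_1,\rho\ran,\quad \La^{01}=\lan a,a\rho\ran,\quad \La^{10}=\lan b,\rho b\ran,\quad \La^{11}=\lan a\rho b,ba,ba\rho\ran.
\end{equation}
Now match legs between neighbouring sites, as in the monodromy matrix of a vertex model:
\begin{equation}\label{chain}
Z_n^{ij}=\bigoplus_{m_1,\dots,m_{n-1}}Z^{im_1}\ot Z^{m_1m_2}\ot\dots\ot Z^{m_{n-1}j}\ \subset\ Z^{\ot n}.
\end{equation}
Numbers of legs add under multiplication, so $Z_n^{ij}Z_n^{i'j'}\subset Z_n^{i+i',j+j'}$. In particular $Z_n^{00}$ is an algebra. Let $e_x$ be the tensor with $e_1$ at the sites of $x$ and $e_0$ elsewhere.

\subsection{The cohomology of $R_n$}
Send $\rho_s$ to the tensor with $\rho$ at $s$. Send $r_{pq}$ to the tensor with $a$ at $p$, $b$ at $q$, $\mu$ at each marking and $\chi$ at each crossing. In both cases the other sites carry the idempotents of the source vertex. This respects relations, degrees and differentials.

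\begin{lemma}\label{cut}
The resulting map $R_n\ra\tL_n^{00}$ is an isomorphism.
\end{lemma}
\begin{proof}
The argument is that of the projection lemma for partially commuting letters \cite{CP}. At first impose no relation on $\tL$, and impose on $R_n$ only that arrows with disjoint supports commute. The target then has a basis of tensors of paths $w_1\ot\dots\ot w_n$ with matching numbers of legs. Given one, join the $m$th right leg of $w_s$ to the $m$th left leg of $w_{s+1}$, for all $m$ and $s$. The letters assemble into arrows $\rho_s$ and $r_{pq}$. The paths which map to our tensor are exactly the orderings of these arrows that are compatible with every $w_s$.

Such an ordering exists. Indeed, suppose that the arrows meeting $[1,s]$ have been ordered compatibly with $w_1,\dots,w_s$. Those which also meet $s+1$ occur in the same order in $w_s$ and $w_{s+1}$, so the remaining arrows meeting $s+1$ can be inserted. Two compatible orderings disagree only on pairs with disjoint supports, so they differ by swaps of adjacent such pairs. The map is therefore bijective at this stage.

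The remaining relations on the two sides correspond. This is because $\rho_s$ commutes with every arrow whose support misses $s$, and so can be moved next to either of its neighbours in $w_s$.
\end{proof}

\begin{prop}\label{formal}
The projection $R_n=\tL_n^{00}\ra\La_n^{00}$ is a quasi-isomorphism. Hence $H(R_n)=\La_n^{00}$.
\end{prop}
\begin{proof}
We have $\tL^{ij}=\La^{ij}$ for $i+j\le1$. In $\tL^{11}$ the paths involving $\mu$ or $\chi$ are $\mu,\chi,\chi\rho$. Their differentials $ab$, $\rho ba+ba\rho$, $\rho ba\rho$ are independent, so $\tL^{11}\ra\La^{11}$ is a quasi-isomorphism. By the K\"unneth formula, this settles the summands of \eqref{chain} in which all $m_s\le1$.

The letters $a$ and $b$ alternate along a path, so $\tL^{ij}=0$ for $|i-j|>1$. Every other nonzero summand of $\tL_n^{00}$ therefore has a tensor factor $\tL^{12}$. As a right $\F[\rho]/(\rho^2)$-module, $\tL^{12}$ is free on $\mu a$, $a\chi$, $aba$, $a\rho ba$. Since $d(\mu a)=aba$ and $d(a\chi)=a\rho ba+aba\rho$, it is acyclic. Thus all these summands are acyclic.
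\end{proof}

From now on $H=H(R_n)=\La_n^{00}$. Lemma \ref{K0} identifies $K_0(HP(H))$ with $V_1^{\ot n}$ by $[P(x)]=x$.

\section{The $H(R_n)$-bimodules $\sE$, $\sF$ and $\sK$}

Multiplication in $\La^{\ot n}$ makes
\[
\sE=\La_n^{01},\qquad \sF=\La_n^{10},\qquad \sK=\La_n^{11}
\]
into $H$-bimodules, and gives bimodule maps $\sE\ot_H\sF\ra\sK$ and $\sF\ot_H\sE\ra\sK$. Put $1_k=\sum_{|x|=k}e_x$. In a basis tensor of $\La_n^{ij}$, the number of $a$'s minus the number of $b$'s is $j-i$. Hence $1_k$ commutes with $H$ and $\sK$, while $\sE1_k=1_{k-1}\sE$ and $\sF1_k=1_{k+1}\sF$.

\subsection{Two exact sequences}
Let $\mathbf{a}$ be the column $\binom{a}{a\rho}$ and let $\mathbf{b}$ be the row $(\rho b,\ b)$. Fix $x$, and set $x_0=\bar x_0=0$ and $x_{k+1}=\bar x_{n-k+1}=n+1$. Define elements $f_0,\dots,f_{n-k}$ of $\La^{\ot n}$ and matrices $g_0,\dots,g_k$ over $\La^{\ot n}$ by
\begin{align*}
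f_l&=a\ot ba\ot\dots\ot ba\ot b&&\text{on the sites from }\bar x_l\text{ to }\bar x_{l+1},\\
g_l&=\mathbf{a}\ot a\rho b\ot\dots\ot a\rho b\ot\mathbf{b}&&\text{on the sites from }x_l\text{ to }x_{l+1}.
\end{align*}
Factors at $0$ and $n+1$ are omitted, and the other sites carry the idempotents of $x$.

\begin{prop}\label{exact}
For all $x$ and all $i,j\in\{0,1\}$, the following sequences of left $H$-modules are exact:
\begin{align*}
F_x^{ij}:&\quad 0\ra\La_n^{i,j-1}e_x\xra{f_{n-k}}\La_n^{ij}e_{x\cup\bar x_{n-k}}\ra\cdots\xra{f_1}\La_n^{ij}e_{x\cup\bar x_1}\xra{f_0}\La_n^{i+1,j}e_x\ra0,\\
E_x^{ij}:&\quad 0\ra\La_n^{i-1,j}e_x\xra{g_0}(\La_n^{ij}e_{x\setminus x_1})^2\xra{g_1}\cdots\ra(\La_n^{ij}e_{x\setminus x_k})^2\xra{g_k}\La_n^{i,j+1}e_x\ra0.
\end{align*}
Here a term with an upper index outside $\{0,1\}$ is zero.
\end{prop}
\begin{proof}
Let $n=1$. By \eqref{basis}, there are eight nonzero sequences. With zero terms omitted, they are
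\[
\begin{array}{ll}
F_\emptyset^{00}:\ \lan e_1,\rho\ran\xra{b}\lan b,\rho b\ran,&
\quad E_{\{1\}}^{00}:\ \lan e_0\ran^2\xra{\mathbf{a}}\lan a,a\rho\ran,\\[3pt]
F_\emptyset^{11}:\ \lan b,\rho b\ran\xra{a}\lan ba,ba\rho\ran,&
\quad E_{\{1\}}^{11}:\ \lan a,a\rho\ran\xra{\mathbf{b}}\lan a\rho b\ran^2,\\[3pt]
F_{\{1\}}^{01}:\ \lan e_1,\rho\ran\xra{ba}\lan ba,ba\rho\ran,&
\quad E_\emptyset^{10}:\ \lan e_0\ran\xra{a\rho b}\lan a\rho b\ran,\\[3pt]
F_\emptyset^{01}:\ \lan e_0\ran\xra{a}\lan a,a\rho\ran\xra{b}\lan a\rho b\ran,&
\quad E_{\{1\}}^{10}:\ \lan e_1,\rho\ran\xra{\mathbf{b}}\lan b,\rho b\ran^2\xra{\mathbf{a}}\lan ba,ba\rho\ran.
\end{array}
\]
The first three rows are isomorphisms. In the last row, an injection is followed by a surjection, the dimensions add up, and the composites $ab$ and $\mathbf{b}\mathbf{a}=\rho ba+ba\rho$ vanish.

For $n>1$ we use induction. Split the sites into the first $n'$ and the last $n''$, with $n',n''>0$, and split $x$ into $x'$ and $x''$. The sequences of vector spaces
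\[
\bigoplus_{m=0,1}\La_{n'}^{im}e_{x'}\ot F_{x''}^{mj}
\qquad\text{and}\qquad
\bigoplus_{m=0,1}F_{x'}^{im}\ot\La_{n''}^{mj}e_{x''}
\]
are exact. The first ends, and the second begins, with $\La_{n'}^{i0}e_{x'}\ot\La_{n''}^{1j}e_{x''}$. Splicing them there gives $F_x^{ij}$: the composite at the splice is the one map $f_l$ which straddles the cut. In the same way, $E_x^{ij}$ is the splice of
\[
\bigoplus_{m=0,1}E_{x'}^{im}\ot\La_{n''}^{mj}e_{x''}
\qquad\text{and}\qquad
\bigoplus_{m=0,1}\La_{n'}^{im}e_{x'}\ot E_{x''}^{mj}
\]
along $\La_{n'}^{i1}e_{x'}\ot\La_{n''}^{0j}e_{x''}$.
\end{proof}

\subsection{The products of $\sE$ and $\sF$}
\begin{prop}\label{cones}
In the derived category of DG $H$-bimodules we have $\sE\lt\sE=\sF\lt\sF=0$, and the multiplication maps satisfy
\[
\Cone(\sE\lt\sF1_k\ra\sK1_k)\cong H1_k\{-n\}[-k],\qquad
\Cone(\sF\lt\sE1_k\ra\sK1_k)\cong H1_k[k].
\]
\end{prop}
\begin{proof}
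Counting the letters $a,b,\rho$ at each site gives a $\Z^{3n}$-grading of $\La^{\ot n}$, which we call the {\em weight}. It determines the degree. We work with complexes of weight-graded bimodules and pass to DG bimodules at the end.

{\em The left action.} The sequences $F_x^{00}$ and $E_x^{00}$ are projective resolutions of $\sF e_x$ and $\sE e_x$. Applying $\La_n^{ij}\ot_H-$ to their projective terms gives the inner terms of $F_x^{ij}$ and $E_x^{ij}$. Both outer terms of $F_x^{10}$ and of $E_x^{01}$ vanish, so $\sF\lt\sF=\sE\lt\sE=0$.

The last arrows of $F_x^{01}$ and $E_x^{10}$ represent the two multiplication maps to $\sK e_x$, and both sequences begin with $He_x$. So each cone has a single cohomology bimodule $W$, and $We_x\cong He_x$ for $|x|=k$. Let $w_x\in e_xWe_x$ correspond to $e_x$. Its weight is found by adding the weights along the sequence.
\begin{itemize}
\item In the first cone, $W$ is in position $k-n$, and $w_x$ has one $a$ and one $b$ at every site. Its total degree is $(k,n)$.
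\item In the second cone, $W$ is in position $-k$, and $w_x$ has one $a$, one $b$ and one $\rho$ at every site. Its total degree is $(-k,0)$.
\end{itemize}
In both cases the weight is independent of $x$. Thus $W$ is free as a left $H1_k$-module on the homogeneous element $w=\sum_xw_x$. A complex with a single cohomology object is isomorphic to it in the derived category, so it remains to show that $w$ commutes with $H1_k$.

{\em The right action.} Reverse all paths, exchange $a$ with $b$, and reverse the order of the sites. This is an anti-automorphism of $\La^{\ot n}$ which preserves $H$, $\sK$ and $1_k$, and exchanges $\sE$ with $\sF$. It carries each multiplication map to itself, with the left and right actions interchanged. So $W$ is also free of rank one as a right $H1_k$-module.

Let $|x|=|y|=k$, and let $h\in e_xHe_y$ be a tensor of basis elements from \eqref{basis}. Then $wh=h'w$ for some $h'\in e_xHe_y$ of the same weight as $h$. By \eqref{basis}, distinct basis tensors in $e_xHe_y$ have distinct weights, so $h'=h$ or $h'=0$. In the second case $Wh=Hwh=0$, which contradicts freeness on the right. Hence $wh=hw$.
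\end{proof}

\section{The categorical action on $HP(H(R_n))$}

\begin{proof}[Proof of Theorem \ref{thm-v}]
For an $H$-bimodule $X$ put $\sT X=\bigoplus_kX1_k\{n\}[2k]$. Take $X_I=H$ and
\[
X_E=\bigoplus_k\sE1_k[1-k],\qquad X_F=\bigoplus_k\sF1_k\{n\}[2k+1],\qquad Y=\bigoplus_k\sK1_k\{n\}[k].
\]
Shift the cones of Proposition \ref{cones} by $\{n\}[k]$ and sum over $k$. We obtain distinguished triangles
\[
(X_E\lt X_F)[-1]\ra Y\xra{\psi}X_I\ra,\qquad X_F\lt X_E\ra Y\xra{\psi'}\sT X_I\ra.
\]
Lemma \ref{univ}(2) now gives an exact functor $\Phi$ from $HP(A)$ to the derived category of $H$-bimodules, with
\begin{equation}\label{products}
\Phi(P(EF))=X_{EF}\cong X_E\lt X_F,\qquad \Phi(N)\cong X_F\lt X_E.
\end{equation}

Next we insert the gradings in the resolutions $E_x^{00}$ and $F_x^{00}$. In the first, the two generators of every projective term have degrees $(0,0)$ and $(-1,-1)$, and the $l$th term is in position $l-k$. In the second, $f_0,\dots,f_{l-1}$ together contain $\bar x_l$ letters $b$. So the generator of the $l$th term has degree $(\bar x_l,\bar x_l)$, and it is in position $1-l$. Hence $X_Ee_x$ and $X_Fe_x$ are quasi-isomorphic to
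\begin{align*}
C(E,x)&=\bigoplus_{l=1}^k\Bigl(P(x\setminus x_l)[1-l]\oplus P(x\setminus x_l)\{1\}[2-l]\Bigr),\\
C(F,x)&=\bigoplus_{l=1}^{n-k}P(x\cup\bar x_l)\{n-\bar x_l\}[2k-\bar x_l+l],
\end{align*}
with differentials $g_1,\dots,g_{k-1}$ and $f_1,\dots,f_{n-k-1}$ respectively. These modules lie in $HP(H)$, and therefore so does $X_{EF}e_x\cong X_E\ot_HC(F,x)$. By Lemma \ref{univ}(3),
\[
\cM_n(M,M')=\Phi(M)\ot_HM'
\]
is an exact bifunctor with values in $HP(H)$.

The classes of $C(E,x)$ and $C(F,x)$ are the two sums in \eqref{linear}. Thus $P(E)$ and $P(F)$ act on $K_0(HP(H))$ as $E$ and $F$. The object $P(I)$ acts as the identity, $P(EF)$ acts as $EF$ by \eqref{products}, and $\sT$ multiplies classes by $t^n$. So $K_0(\cM_n)$ is the action of $\ut$ on $V_1^{\ot n}$.

In the notation of \cite[Section 6.1]{Ti}, $f_{l-1}$ is $r_F(x;l)$ and $g_l$ is the matrix
$\left(\begin{smallmatrix}\theta r_E&r_E\\ \theta r_E\sigma&r_E\sigma\end{smallmatrix}\right)$
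defining $d^l(E,x)$. Hence $C(E,x)$ and $C(F,x)$ are Tian's complexes, shifts included, which is (1). Properties (2) and (3) follow from $X_I=H$, from \eqref{products} together with $\cM(P(F),P(E))\cong N$, and from the first assertion of Proposition \ref{cones}.
\end{proof}

\end{document}
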